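\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{The Regularity Threshold for Generalized Harmonic Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
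\maketitle

\begin{abstract}
In this paper we settle the endpoint case of the $\eps$-regularity problem for generalized harmonic maps into spheres, that is, for $W^{1,1}$ solutions of $\Div(u\wedge\nabla u)=0$. Solutions of small mean oscillation are known to be smooth if they belong to $W^{1,p}$ with $p>1$. We prove that this is false for $p=1$ in every dimension $n\geq 2$. For $n\geq3$ every smooth map is a uniform limit of \emph{continuous}, nowhere smooth solutions. We also show that the sharp threshold in the scale $H^s$ is $s=\frac12$.
\end{abstract}

\section{Introduction}

Let $N\subset\R^K$ be a closed connected Riemannian manifold of positive dimension whose isometry group acts transitively, and let $\Omega\subset\R^n$, $n\geq2$, be open. We fix a basis $X_1,\dots,X_L$ of the space of Killing fields of $N$. By Noether's theorem, a harmonic map $u:\Omega\to N$ satisfies the conservation laws
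\begin{equation}\label{eqn:main}
\sum_{\alpha=1}^n\partial_\alpha\big(X_a(u)\cdot\partial_\alpha u\big)=0,\qquad a=1,\dots,L.
\end{equation}
For the round sphere they read $\Div(u^i\nabla u^j-u^j\nabla u^i)=0$. In $W^{1,2}$ the system \eqref{eqn:main} is equivalent to the harmonic map equation \cite{Chen, Shatah, Helein1}. Since it is linear in $\nabla u$, it keeps its meaning far below the energy space.

\begin{definition}
A map $u:\Omega\to N$ of class $W^{1,1}_{\loc}$ or $H^{1/2}_{\loc}$ is called a \emph{generalized harmonic map} if \eqref{eqn:main} holds in the sense of distributions.
\end{definition}

This notion was introduced in $W^{1,1}_{\loc}$ by Almeida \cite{Almeida}. The problem we study is whether a generalized harmonic map of small mean oscillation has to be smooth. Our results are the following.
\begin{itemize}
\item \textbf{Theorem \ref{thm:regularity}}: For every $s\in(\frac12,1)$ there is $\eps>0$ such that each generalized harmonic map $u\in H^s_{\loc}(\Omega,N)$ with $[u]_{\BMO(\Omega)}\leq\eps$ is smooth.

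\item \textbf{Theorem \ref{thm:continuous}}: Suppose $n\geq3$, $\Omega$ is bounded, and $N$ has no nonzero parallel vector field. Then every smooth map $\overline\Omega\to N$ is a uniform limit of generalized harmonic maps in $C^0\cap W^{1,1}\cap H^{1/2}$ which have the same boundary values and are not H\"older continuous on any open set.

\item \textbf{Theorem \ref{thm:plane}}: There are discontinuous generalized harmonic maps $\R^2\to S^2$ of class $\VMO\cap W^{1,1}_{\loc}\cap H^{1/2}_{\loc}$ with arbitrarily small $\BMO$ seminorm. They can be chosen weakly holomorphic.
\end{itemize}
Thus for maps into $S^k$, $k\geq2$, and in every dimension $n\geq2$, small mean oscillation implies smoothness in $W^{1,p}$ if and only if $p>1$, and in $H^s$ if and only if $s>\frac12$.

The conservation laws \eqref{eqn:main} are the basis of the regularity theorems of H\'elein \cite{Helein1} and Evans \cite{Evans}. Some smallness is needed in any such theorem for generalized harmonic maps, because there are everywhere discontinuous solutions in $W^{1,2}$ for $n=3$ (Rivi\`ere \cite{Riviere}) and in $W^{1,p}$, $p<2$, for $n=2$ (Almeida \cite{Almeida}). Almeida proved that a planar solution is smooth when $\nabla u$ is small in $L^{2,\infty}$, and Ge \cite{Ge} gave another proof. For spheres and arbitrary $n$, Moser \cite{Moser} showed that smallness in $\BMO$ is enough if $u\in W^{1,p}$ with $p$ close to $2$, and Strzelecki \cite{Strzelecki} reached all $p>1$. For homogeneous targets, the $\BMO$ criterion in $W^{1,2}$ is proved by Appolloni and Sharp \cite{AS}. See \cite{Zhu, DL} for pseudo-Riemannian targets and for $p$-harmonic maps. These works leave open the case $p=1$, which is the class where the notion was defined. To our knowledge it was not known whether even a continuous generalized harmonic map must be smooth.

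It is instructive to compare Theorem \ref{thm:continuous} with the linear equation $\Div(A\nabla v)=0$. Its $W^{1,1}$ solutions have locally finite energy if $A$ is H\"older or Dini continuous \cite{Brezis}, but not if $A$ is only continuous, by an example of Jin, Maz'ya and Van Schaftingen \cite{JMV}. In that example the coefficients are designed for the solution. Here the system is fixed and has analytic coefficients. Moreover, it is the Laplace equation once the value of $u$ is frozen, so there is no nonlinearity in the gradient of the kind exploited by M\"uller and \v{S}ver\'ak \cite{MS} or by Colombo and Tione \cite{CT}.

For $n\geq3$ we use instead that the one-forms dual to the Killing fields are not closed. A map which runs quickly around a small loop then carries a nonzero mean current, and this current can cancel a fixed fraction of an error. Before doing so we move the error into thin tubes, inside which the map can be redefined at negligible cost. The tubes are a simple form of the Mikado fields of Daneri and Sz\'ekelyhidi \cite{DS}, concentrated as in Modena and Sz\'ekelyhidi \cite{MoS}. In the plane this cost is not negligible, and we use a different mechanism, which rests on the positive curvature of $S^2$. Our planar examples are not continuous, and we do not decide whether a continuous $W^{1,1}$ solution is smooth when $n=2$. In Theorem \ref{thm:regularity} the quadratic gain comes from subtracting a constant inside a divergence, a device used by Chang, Wang and Yang \cite{CWY} for harmonic maps and by He and Jiang \cite{HJ} for higher order systems.

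Section \ref{sec:prelim} fixes the notation and records some standard estimates. Section \ref{sec:regularity} contains the regularity theorem. The two constructions are carried out in Section \ref{sec:continuous} and Section \ref{sec:plane}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

In this section, we introduce our notation and two elementary lemmas. For $0<s<1$ and an open set $U$ we write
\[
[f]_{s,U}^2=\int_U\int_U\frac{|f(x)-f(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad
[f]_{\BMO(U)}=\sup_{B\subset U}\frac1{|B|}\int_B|f-f_B|,
\]
where $B$ is a ball and $f_B$ is the mean of $f$ on it. We omit $U$ when $U=\R^n$. The space $H^s(U)$ consists of the $f\in L^2(U)$ with $[f]_{s,U}<\infty$, and $\VMO$ is the closure in $\BMO$ of the uniformly continuous functions. For compactly supported $f$ we put
\[
\|f\|_*=\|\nabla f\|_{L^1}+[f]_{1/2}.
\]

\begin{lemma}\label{lem:sobolev}
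The following hold for functions on $\R^n$.
\begin{enumerate}
\item $|\langle\partial_\alpha f,g\rangle|\leq C[f]_{1/2}[g]_{1/2}$ for $f,g\in H^{1/2}$, and $[f]_{1/2}^2\leq C\|f\|_{L^2}\|\nabla f\|_{L^2}$.
\item If the $f_i$ have disjoint supports, then $[\sum_i f_i]_{1/2}^2\leq2\sum_i[f_i]_{1/2}^2$.
\item If $1<p\leq2$ and $s<\frac p2$, then $[f]_s^2\leq C(n,p,s)\|f\|_{L^\infty}^{2-p}\|f\|_{W^{1,p}}^p$. Moreover $W^{1,1}\cap C^{0,\beta}\subset H^s$ for $s<\frac{1+\beta}2$.
\item Let $B=B_{1/2}$ and $b_j=\|f_j\|_{L^2(B)}^2+4^{-j}\|\nabla f_j\|_{L^2(B)}^2$. Then
\[
\Big[\sum_{j\geq1}f_j\Big]_{s,B}^2\leq C(n,s)\sum_{j\geq1}4^{sj}b_j.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from Plancherel's theorem. For item 2, note that at most two of the numbers $f_i(x)-f_i(y)$ are nonzero. Item 3 follows from $\|g\|_{L^2}^2\leq\|g\|_{L^\infty}^{2-p}\|g\|_{L^p}^p$, $1\leq p\leq2$, applied to $g=f(\cdot+h)-f$. For item 4, let $f=\sum_jf_j$ and $2^{-k-1}<|h|\leq2^{-k}$. Then
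\[
2^{sk}\|f(\cdot+h)-f\|_{L^2(B\cap(B-h))}\leq2\sum_j2^{s(k-j)}\min\{1,2^{j-k}\}\,2^{sj}b_j^{1/2},
\]
and we take the $\ell^2$ norm in $k$, using Young's inequality.
\end{proof}

\begin{lemma}\label{lem:divergence}
Suppose $\nu$ is a finite vector valued measure with compact support in a ball $B$ of radius $d$, and $\nu(B)=0$. Then $\nu=\Div G$ on $\R^n$ for some $G\in L^1$ which vanishes outside $B$ and satisfies $\|G\|_{L^1}\leq Cd\,|\nu|(B)$.
\end{lemma}
\begin{proof}
For smooth $\varphi$ and $x\in B$ we have the usual representation $\varphi(x)-\varphi_B=\int_Bk(x,y)\cdot\nabla\varphi(y)\,dy$ with $|k(x,y)|\leq C|x-y|^{1-n}$. Take $G(y)=-\int k(x,y)\,d\nu(x)$ for $y\in B$.
\end{proof}

We extend the fields $X_a$ to smooth compactly supported maps on $\R^K$. We define linear maps $\omega(y):\R^K\to\R^L$ and the \emph{current} $J(u)=(J_1(u),\dots,J_n(u))$ by
\[
\omega(y)v=\big(X_a(y)\cdot v\big)_{a=1}^L,\qquad J_\alpha(u)=\omega(u)\partial_\alpha u.
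\]
Then \eqref{eqn:main} reads $\Div J(u)=0$. If $u\in H^{1/2}_{\loc}$, the components of $J_\alpha(u)$ are the distributions $\varphi\mapsto\langle\partial_\alpha u,\varphi X_a(u)\rangle$, which are well defined by Lemma \ref{lem:sobolev}. By mollifying $\partial_\alpha u$, one sees that this agrees with the pointwise definition when $u$ also lies in $W^{1,1}_{\loc}$.

Let $\Pi(y)$ be the orthogonal projection of $\R^K$ onto $T_yN$. The vectors $X_a(y)$ span $T_yN$, so there are linear maps $\Lambda(y):\R^L\to\R^K$, smooth in $y\in N$, with
\begin{equation}\label{eqn:Lambda}
\Lambda(y)\omega(y)=\Pi(y).
\end{equation}

\section{Smoothness of \texorpdfstring{$H^s$}{Hs} generalized harmonic maps for \texorpdfstring{$s>\frac12$}{s>1/2}}\label{sec:regularity}

In this section, we prove regularity above the threshold.

\begin{theorem}\label{thm:regularity}
Suppose $s\in(\frac12,1)$. There exists $\eps=\eps(n,N,s)>0$ such that every generalized harmonic map $u\in H^s_{\loc}(\Omega,N)$ with $[u]_{\BMO(\Omega)}\leq\eps$ is a smooth harmonic map.
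\end{theorem}

\begin{remark}\label{rem:holder}
By item 3 of Lemma \ref{lem:sobolev}, the theorem applies to $W^{1,p}_{\loc}(\Omega,N)$ for each $p>1$. For spheres this case is Strzelecki's theorem \cite{Strzelecki}. For the same reason, a H\"older continuous generalized harmonic map of class $W^{1,1}_{\loc}$ is smooth.
\end{remark}

We first show that $\Delta u$ is quadratically small in terms of the $H^{1/2}$ seminorm.

\begin{lemma}\label{lem:quadratic}
Suppose $u\in H^{1/2}(B_1,N)$ is a generalized harmonic map and $\varphi\in C_c^\infty(B_{1/2})$. Then
\[
\Big|\int u\,\Delta\varphi\Big|\leq C(n,N)\|\varphi\|_{C^2}[u]_{1/2,B_1}^2.
\]
\end{lemma}
\begin{proof}
By Fubini's theorem there is a value $y\in N$ of $u$ such that $v=u-y$ satisfies $\|v\|_{H^{1/2}(B_1)}\leq C[u]_{1/2,B_1}$. The equation $\Div J(u)=0$ gives
\[
X_a(y)\cdot\int v\,\Delta\varphi=\sum_\alpha\big\langle\partial_\alpha v,\,(X_a(u)-X_a(y))\,\partial_\alpha\varphi\big\rangle.
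\]
On the right we may multiply $v$ by a cut-off function which equals one on $B_{1/2}$. Since $X_a$ is Lipschitz, Lemma \ref{lem:sobolev} bounds the right side by $C\|\varphi\|_{C^2}\|v\|_{H^{1/2}(B_1)}^2$. By \eqref{eqn:Lambda}, the same bound holds for $\Pi(y)\int v\,\Delta\varphi$. The normal component is handled by the pointwise inequality $|v-\Pi(y)v|\leq C|v|^2$, which holds because $u$ and $y$ lie in $N$.
\end{proof}

Fix a radial function $\psi\in C_c^\infty(B_{1/4})$ of integral one, and set
\[
\psi_r=r^{-n}\psi(\cdot/r),\qquad D_r=u*(\psi_{r/2}-\psi_r),\qquad E_s(x,r)=r^{2s-n}[u]_{s,B_r(x)}^2.
\]
The function $\psi_{1/2}-\psi$ is radial with integral zero. By Newton's theorem it equals $\Delta\varphi$ for some $\varphi\in C_c^\infty(B_{1/2})$. We apply Lemma \ref{lem:quadratic} to $u(x+r\,\cdot)$, with $\varphi$ and its first derivatives as test functions. Together with the trivial bound for kernels of mean zero, this gives
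\begin{equation}\label{ineq:Dr}
|D_r(x)|+r|\nabla D_r(x)|\leq C\min\big\{[u]_{\BMO(B_r(x))},\,E_{1/2}(x,r)\big\}
\end{equation}
for every generalized harmonic map $u\in H^{1/2}(B_r(x),N)$.

\begin{lemma}\label{lem:decay}
Suppose $s\in(\frac12,1)$. There exist $\theta\in(0,\frac12)$ and $\eps>0$ such that every generalized harmonic map $u\in H^s(B_1,N)$ with $[u]_{\BMO(B_1)}\leq\eps$ satisfies
\[
E_s(0,\theta)\leq\theta^{3/2}E_s(0,1).
\]
\end{lemma}
\begin{proof}
Here $C$ depends on $n,N,s$. Let $r_j=2^{-j}$. In $L^2(B_{1/2})$ we have
\[
u=u*\psi_{1/2}+w,\qquad w=\sum_{j\geq1}D_{r_j}.
\]
Define $b_j$ as in Lemma \ref{lem:sobolev} with $f_j=D_{r_j}$. Multiplying the two bounds in \eqref{ineq:Dr} and using Fubini's theorem, we get
\[
b_j\leq C\eps\int_{B_{1/2}}E_{1/2}(x,r_j)\,dx
\leq C\eps\,r_j\iint_{\substack{y,z\in B_1\\|y-z|<2r_j}}\frac{|u(y)-u(z)|^2}{|y-z|^{n+1}}\,dy\,dz.
\]
Because $s>\frac12$, the sum of $r_j^{1-2s}$ over all $j$ with $2r_j>|y-z|$ is at most $C|y-z|^{1-2s}$. Hence
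\[
[w]_{s,B_{1/2}}^2\leq C\sum_jr_j^{-2s}b_j\leq C\eps E_s(0,1).
\]
On $B_{1/2}$ we also have $|\nabla(u*\psi_{1/2})|^2\leq C\|u-u_{B_1}\|_{L^2(B_1)}^2\leq CE_s(0,1)$. Therefore
\[
E_s(0,\theta)\leq C\big(\theta^2+\eps\,\theta^{2s-n}\big)E_s(0,1).
\]
It remains to fix first $\theta$ and then $\eps$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:regularity}:}
\medskip

The hypotheses of Lemma \ref{lem:decay} are invariant under scaling. By iteration,
\[
E_{1/2}(x,r)\leq CE_s(x,r)\leq Cr^{3/2}
\]
for small $r$, locally uniformly in $x\in\Omega$. Then \eqref{ineq:Dr} gives $|D_r|+r|\nabla D_r|\leq Cr^{3/2}$. Hence $u*\psi_{2^{-j}}$ converges locally in $C^1$, and $u\in C^1(\Omega,N)$.

By \eqref{eqn:Lambda}, every compactly supported $C^1$ tangent field along $u$ has the form $V=\sum_a\varphi_aX_a(u)$ with $\varphi_a\in C^1_c(\Omega)$. The Killing equation gives $\partial_\alpha u\cdot\partial_\alpha(X_a(u))=0$, so $\int\nabla u\cdot\nabla V=0$ by \eqref{eqn:main}. Thus $u$ is a $C^1$ weakly harmonic map, and such maps are smooth (see \cite{Helein2}).
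\qed

\section{Continuous \texorpdfstring{$W^{1,1}$}{W11} generalized harmonic maps in dimension \texorpdfstring{$n\geq3$}{n>=3}}\label{sec:continuous}

In this section, we construct continuous solutions at the threshold. We denote by $\dist$ the distance in $N$ and by $B^N(y,\delta)$ its open balls. A map is called smooth on $\overline\Omega$ if it is smooth on a neighborhood of $\overline\Omega$.

\begin{theorem}\label{thm:continuous}
Suppose $n\geq3$, $\Omega$ is bounded, and $N$ has no nonzero parallel vector field. Given $u_0\in C^\infty(\overline\Omega,N)$ and $\eps>0$, there exists a generalized harmonic map
\[
u\in C^0(\overline\Omega,N)\cap W^{1,1}(\Omega)\cap H^{1/2}(\Omega)
\]
such that $u=u_0$ on $\partial\Omega$, $\dist(u,u_0)\leq\eps$ on $\overline\Omega$, and $u$ is not H\"older continuous on any nonempty open subset of $\Omega$.
\end{theorem}

\begin{remark}
The condition on $N$ holds if $\pi_1(N)$ is finite, for instance for $S^k$ with $k\geq2$. It is also necessary. Indeed, a nonzero parallel field is a Killing field and is the gradient of a function $f$ on a small ball of $N$. For each $W^{1,1}$ solution with values in this ball, \eqref{eqn:main} implies that $f\circ u$ is harmonic, and this property passes to uniform limits.
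\end{remark}

We keep the hypotheses of the theorem throughout the section. Fix $\delta_0>0$ such that the injectivity radius of $N$ exceeds $10\delta_0$, all balls of radius at most $3\delta_0$ are strongly convex, and $\dist(\cdot,y)^2$ is convex on $B^N(y,3\delta_0)$ for each $y$. For $\dist(y,z)\leq3\delta_0$ and $0\leq t\leq1$ let
\[
H(t,y,z)=\exp_y\big(t\exp_y^{-1}z\big).
\]
The map $H$ is smooth with bounded derivatives.

For a field $R=(R_1,\dots,R_n)$ with $R_\alpha\in L^1(\Omega,\R^L)$ we use the norms $|R|=\sum_\alpha|R_\alpha|$ and $\|R\|=\int_\Omega|R|$, where $|R_\alpha|$ is the Euclidean norm. For $c\in\R^L$, the field $c\otimes e_\alpha$ has $\alpha$-th entry $c$ and all other entries zero.

\begin{definition}
A pair $(u,R)$ with $u\in C^\infty(\overline\Omega,N)$ and $\|R\|<\infty$ is called an \emph{approximate solution} if $\Div(J(u)+R)=0$ in $\Omega$.
\end{definition}

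\subsection{Small loops and thin tubes}

\begin{lemma}\label{lem:loops}
For every $\delta\in(0,\delta_0)$ there exist $\kappa\in(0,\frac12)$ and a finite set $\Gamma$ of smooth periodic curves $\gamma:\R\to N$ with the following property. For each $y\in N$ and each unit vector $\xi\in\R^L$, some $\gamma\in\Gamma$ lies in $B^N(y,\frac\delta2)$ and satisfies
\begin{equation}\label{ineq:loop}
\frac1{P}\int_0^{P}\big|\xi-\omega(\gamma)\gamma'\big|\,dt\leq1-2\kappa,
\end{equation}
where $P$ is the period of $\gamma$.
\end{lemma}
\begin{proof}
Fix $y$ and $\xi$. The one-form $\xi\cdot\omega$ is dual to the nonzero Killing field $X=\sum_a\xi_aX_a$. If it were closed on $B^N(y,\frac\delta2)$, then both the symmetric and the skew part of the covariant derivative of $X$ would vanish there. A homogeneous metric and its Killing fields are real analytic, so $X$ would be parallel on $N$, which is excluded.

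By Stokes' theorem there is thus a smooth curve $c$ of period one in $B^N(y,\frac\delta2)$ with $I=\int_0^1\xi\cdot\omega(c)c'\,dt>0$. For $\gamma(t)=c(\theta t)$ the left side of \eqref{ineq:loop} equals
\[
\int_0^1\big|\xi-\theta\,\omega(c)c'\big|\,dt\leq\Big(1-2\theta I+\theta^2\int_0^1|\omega(c)c'|^2dt\Big)^{1/2},
\]
which is less than one for small $\theta>0$. The same curve works, with a uniform gap, for all pairs near $(y,\xi)$. The lemma follows by compactness.
\end{proof}

If $S$ is a segment parallel to $e_\alpha$, we write $T^h(S)$ for the box with axis $S$ whose cross section is an $(n-1)$-dimensional coordinate cube of side $h$. Its volume is $h^{n-1}|S|$, where $|S|$ is the length of $S$.

\begin{lemma}\label{lem:tubes}
Suppose $\|R\|<\infty$ and $\tau>0$. There exist finitely many disjoint compact segments $S_i\subset\Omega$, where $S_i$ is parallel to some $e_{\alpha_i}$ and $|S_i|\leq\tau$, and nonzero vectors $q_i\in\R^L$ with
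\begin{equation}\label{ineq:tubes}
\sum_i|q_i||S_i|\leq\|R\|+\tau,
\end{equation}
such that the following holds for all small $h>0$. The field
\[
R^h=\sum_ih^{1-n}\mathbf 1_{T^h(S_i)}\,q_i\otimes e_{\alpha_i}
\]
satisfies $\Div R=\Div(R^h+G^h)$ in $\Omega$ for some $G^h$ with $\|G^h\|\leq2\tau$.
\end{lemma}
\begin{proof}
Approximating each $R_\alpha$ by step functions, we find finitely many closed coordinate cubes $Q_k\subset\Omega$ of side at most $\tau$, indices $\beta_k$, and vectors $c_k\neq0$ with
\[
\Big\|R-\sum_k\mathbf 1_{Q_k}c_k\otimes e_{\beta_k}\Big\|\leq\tau,\qquad\sum_k|c_k||Q_k|\leq\|R\|+\tau.
\]
Write $Q_k=I_k\times Q_k'$, where the interval $I_k$ corresponds to the variable $x_{\beta_k}$, and cut $Q_k'$ into cubes $D$ of diameter at most $d$. To each $D$ we attach the vector $q=|D|c_k$ and a segment $S=I_k\times\{x'\}$, with $x'$ in the interior of $D$. Since $D$ has dimension at least two, it is not covered by the projections of finitely many segments. We can therefore choose the points $x'$ successively so that all segments are disjoint. Clearly \eqref{ineq:tubes} holds.

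For small $h$ we have $T^h(S)\subset I_k\times D$. The divergence of
\[
\big(\mathbf 1_{I_k\times D}\,c_k-h^{1-n}\mathbf 1_{T^h(S)}\,q\big)\otimes e_{\beta_k}
\]
is then the sum of two measures, one on each end face of $I_k\times D$. Each has total mass zero and total variation at most $2|q|$. By Lemma \ref{lem:divergence}, this sum is the divergence of a field of norm at most $Cd|q|$. The sum of all $|q|$ is $\sum_k|c_k||Q_k'|$, which does not depend on $d$. Hence these fields have total norm at most $\tau$ if $d$ is small.
\end{proof}

\subsection{Decay of the error}

In the next lemma the new map stays close to a fixed reference map $\bar u$. This is why the step can be repeated any number of times without increasing the oscillation.

\begin{lemma}\label{lem:step}
For every $\delta\in(0,\delta_0)$ there exist $\kappa\in(0,\frac12)$ and $A>0$, depending only on $n,N,\delta$, with the following property. Suppose $\bar u\in C^\infty(\overline\Omega,N)$, and $(u,R)$ is an approximate solution with $\dist(u,\bar u)<\delta$ on $\overline\Omega$. Then there is an approximate solution $(u',R')$ with $u'-u\in C_c^\infty(\Omega)$, $\dist(u',\bar u)<\delta$ on $\overline\Omega$, and
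\begin{equation}\label{ineq:step}
\|R'\|\leq(1-\kappa)\|R\|,\qquad\|\nabla(u'-u)\|_{L^1}+[u'-u]_{1/2}^2\leq A\|R\|.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\|R\|>0$. Take $\kappa$ and $\Gamma$ from Lemma \ref{lem:loops}. The constants $A_1,A_2,\dots$ below depend only on $n,N,\delta$. Let $0<\tau<\min\{1,\|R\|\}$ be so small that $\dist(\bar u(x),\bar u(x'))<\frac\delta2$ whenever $|x-x'|\leq2\tau$, and apply Lemma \ref{lem:tubes}. For small $h$ the tubes $T_i=T^h(S_i)$ are disjoint, lie in $\Omega$, and have diameter at most $2\tau$. Put
\[
\xi_i=\frac{q_i}{|q_i|},\qquad\lambda_i=|q_i|h^{1-n},\qquad\text{so that}\quad\lambda_i|T_i|=|q_i||S_i|.
\]
Let $\gamma_i\in\Gamma$ be the curve associated with $\xi_i$ and with the value of $\bar u$ at the midpoint of $S_i$. It lies in $B^N(\bar u(x),\delta)$ for every $x\in T_i$.

Firstly, we define $u'$. Let $T_i'$ be the box obtained by shrinking $T_i$ about its center by the factor $1-\tau$, so that $|T_i\setminus T_i'|\leq n\tau|T_i|$. Choose a smooth function $0\leq\chi_i\leq1$, compactly supported in the interior of $T_i$, with $\chi_i=1$ on $T_i'$ and $|\nabla\chi_i|\leq M/h$, where $M$ does not depend on $h$. Set
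\[
u'(x)=H\big(\chi_i(x),u(x),\gamma_i(\lambda_ix_{\alpha_i})\big)\quad\text{for }x\in T_i,
\]
and $u'=u$ outside the tubes. This map is smooth, and $\dist(u',\bar u)<\delta$ by the convexity of $B^N(\bar u(x),\delta)$.

Secondly, we estimate $u'-u$. Since $n\geq3$, we have $h\lambda_i\to\infty$ as $h\to0$. Thus for small $h$ both $|\nabla\chi_i|$ and $|\nabla u|$ are at most $\lambda_i$, and
\begin{equation}\label{ineq:gradient}
|\nabla u|+|\nabla u'|\leq A_1\lambda_i\quad\text{on }T_i.
\end{equation}
The function $w_i=\mathbf 1_{T_i}(u'-u)$ is bounded by $2\delta_0$. By \eqref{ineq:gradient} and item 1 of Lemma \ref{lem:sobolev},
\[
\|\nabla w_i\|_{L^1}+[w_i]_{1/2}^2\leq A_2\lambda_i|T_i|=A_2|q_i||S_i|.
\]
Item 2 of the same lemma and \eqref{ineq:tubes} now give the second inequality in \eqref{ineq:step}.

Finally, we set
\[
R'=R^h+G^h+J(u)-J(u').
\]
Then $\Div(J(u')+R')=\Div(J(u)+R)=0$. Outside the tubes we have $R'=G^h$. On $T_i'$ we have $u'=\gamma_i(\lambda_ix_{\alpha_i})$, and hence
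\[
|R^h-J(u')|=\lambda_i\,\big|\xi_i-\omega(\gamma_i)\gamma_i'\big|(\lambda_ix_{\alpha_i}).
\]
The length of $T_i'$ is fixed while $\lambda_i\to\infty$, so \eqref{ineq:loop} yields
\[
\limsup_{h\to0}\int_{T_i'}|R^h-J(u')|\leq(1-2\kappa)|q_i||S_i|.
\]
By \eqref{ineq:gradient}, the same integral over $T_i\setminus T_i'$ is at most $A_3\tau|q_i||S_i|$. Moreover $\int_{T_i}|J(u)|\to0$. Altogether
\[
\limsup_{h\to0}\|R'\|\leq2\tau+(1-2\kappa+A_3\tau)(\|R\|+\tau).
\]
The first inequality in \eqref{ineq:step} follows if we choose $\tau$ and then $h$ small enough.
\end{proof}

\begin{proposition}\label{prop:stage}
For every $\delta\in(0,\delta_0)$ there is a constant $A(\delta)$ with the following property. Given an approximate solution $(u,R)$ and any $\beta>0$, there is an approximate solution $(v,G)$ with $v-u\in C_c^\infty(\Omega)$ and
\[
\dist(v,u)<\delta,\qquad\|G\|<\beta,\qquad\|v-u\|_*\leq A(\delta)\big(\|R\|+\|R\|^{1/2}\big).
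\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:step} repeatedly, always with $\bar u$ equal to the initial map $u$. After $k$ steps the error is at most $(1-\kappa)^k\|R\|$. The increments are therefore dominated in $\|\cdot\|_*$ by a geometric series, whose sum does not depend on the number of steps.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:continuous}:}
\medskip

For $j\geq1$ put $\delta_j=10^{-j}\min\{\eps,\delta_0\}$, and choose $\beta_j\in(0,2^{-j})$ with
\[
A(\delta_{j+1})\big(\beta_j+\beta_j^{1/2}\big)\leq2^{-j}.
\]
Let $(x_j)$ be a dense sequence in $\Omega$. Starting from $(u_0,R_0)=(u_0,-J(u_0))$, we construct approximate solutions $(u_j,R_j)$ with $\|R_j\|<\beta_j$.

Given $(u_{j-1},R_{j-1})$, let $(v,G)$ be provided by Proposition \ref{prop:stage} with $\delta_j$ and $\beta_j$. We add a bump to $v$, which will prevent the limit from being regular. Let $y_j=v(x_j)$, and pick $z_j\in N$ with $\dist(y_j,z_j)=\delta_j$. Fix $\zeta\in C_c^\infty(B_1,[0,1])$ with $\zeta(0)=1$. Let $U_j=B_{r}(x_j)$, where $r<1/j$ is so small that $\overline U_j\subset\Omega$ and $\dist(v,y_j)\leq\delta_j/10$ on $\overline U_j$. Define
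\[
u_j(x)=H\Big(\zeta\Big(\frac{x-x_j}r\Big),v(x),z_j\Big)\ \text{ in }U_j,\qquad u_j=v\ \text{ elsewhere},
\]
and $R_j=G+J(v)-J(u_j)$. In $U_j$ we have $|\nabla u_j|=O(1/r)$. Hence $\|J(v)-J(u_j)\|$ and $\|u_j-v\|_*$ tend to zero with $r$, and we fix $r$ such that $\|R_j\|<\beta_j$ and $\|u_j-v\|_*\leq2^{-j}$.

By construction $u_j-u_0\in C_c^\infty(\Omega)$, $\sum_j\|u_j-u_{j-1}\|_*<\infty$ and $\dist(u_j,u_{j-1})\leq3\delta_j$. Thus $u_j$ converges uniformly, in $W^{1,1}$ and in $H^{1/2}$ to a map $u$. It has the boundary values of $u_0$, and
\[
\dist(u,u_0)\leq\eps,\qquad\dist(u,u_j)\leq\frac{\delta_j}3\quad(j\geq1).
\]
Since $J(u_j)\to J(u)$ and $R_j\to0$ in $L^1$, we have $\Div J(u)=0$.

Suppose $u$ is H\"older continuous on a nonempty open set. By Remark \ref{rem:holder}, it is a smooth harmonic map there. The set contains some $\overline U_j$, and $u(\overline U_j)\subset B^N(y_j,2\delta_j)$. The composition of a convex function with a harmonic map is subharmonic, so $\dist(u,y_j)^2$ is subharmonic in $U_j$. However,
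\[
\dist(u(x_j),y_j)\geq\frac23\delta_j>\frac{\delta_j}{10}+\frac{\delta_j}3\geq\max_{\partial U_j}\dist(u,y_j).
\]
This contradicts the maximum principle.
\qed

\section{\texorpdfstring{$\VMO$}{VMO} generalized harmonic maps in dimension two}\label{sec:plane}

In this section, we treat maps from $\R^2=\CC$ to $S^2\subset\R^3$. We set
\[
e(u)=\frac14\big(\partial_1u+u\times\partial_2u\big),
\]
and call $u\in W^{1,1}_{\loc}$ \emph{weakly holomorphic} if $e(u)=0$ almost everywhere. In that case $u\times\partial_1u=\partial_2u$ and $u\times\partial_2u=-\partial_1u$. Hence $\Div(u\times\nabla u)=0$, and $u$ is a generalized harmonic map. Let $Q_0=[0,1]^2$.

\begin{theorem}\label{thm:plane}
Suppose $u_0\in C^\infty(\R^2,S^2)$ is constant outside $Q_0$, and $\eps>0$. Then there exists a weakly holomorphic map $u$ with $u=u_0$ outside $Q_0$ and $[u-u_0]_{\BMO}\leq\eps$. One can require either of the following:
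\begin{enumerate}
\item[(i)] $u-u_0\in W^{1,p}(\R^2)$ for some $p=p(\eps)>1$;
\item[(ii)] $u-u_0\in\VMO\cap W^{1,1}(\R^2)\cap H^{1/2}(\R^2)$.
\end{enumerate}
In particular, both cases yield discontinuous generalized harmonic maps with arbitrarily small $\BMO$ seminorm.
\end{theorem}

Case (i) shows that the admissible $\BMO$ seminorm in Strzelecki's theorem must tend to zero as $p\to1$.

We use the stereographic chart
\[
\Theta(\zeta)=\frac{(2\operatorname{Re}\zeta,\,2\operatorname{Im}\zeta,\,1-|\zeta|^2)}{1+|\zeta|^2},\qquad\zeta\in\CC,
\]
whose derivatives are bounded on $\CC$. If $u=O\,\Theta(f)$ with $O\in SO(3)$, then
\begin{equation}\label{eqn:chart}
e(u)=\frac12O\,d\Theta_f(\dbar f),\qquad|e(u)|=\frac{|\dbar f|}{1+|f|^2}.
\end{equation}
We shall concentrate $\dbar f$ on a small disc while keeping its integral. This moves $f$ away from the center of the chart, and the denominator in \eqref{eqn:chart} makes $\int|e(u)|$ smaller.

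\subsection{The construction on a single square}

The construction depends on a parameter $\eta\in(0,\eta_0)$, where $\eta_0$ is a sufficiently small absolute constant. We put
\[
\delta=\eta^3,\qquad\mu=\eta^7,\qquad\sigma=\eta^{10}.
\]
From now on $C,c_0,c_1$ are positive absolute constants, and $\ell(Q)$ is the side length of a square $Q$.

\begin{definition}
Let $u$ be smooth. A closed square $Q$ of side $\ell$, together with a number $t\in(0,\delta]$, is called a \emph{$\delta$-cell} for $u$ if
\begin{equation}\label{cond:cell}
\ell|\nabla u|\leq\delta,\qquad\ell|e(u)|\leq t,\qquad\ell^2|\nabla e(u)|\leq\delta t\qquad\text{on }Q.
\end{equation}
Its \emph{mass} is $m(Q)=\ell t$. If $z_Q$ is its center, we write $d_Q(z)=|z-z_Q|+m(Q)/\eta$.
\end{definition}

Observe that $\int_Q|e(u)|\leq m(Q)$, that $m(Q)/d_Q\leq\eta$ on $\R^2$, and that $d_Q\leq\ell(Q)$ on $Q$.

\begin{lemma}\label{lem:cell}
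There is $c_0>0$ such that the following holds with $\kappa=c_0\eta^2$. Suppose $Q$ is a $\delta$-cell for $u$. Then there exist a smooth map $u'=u+v_Q$ into $S^2$, with $v_Q$ compactly supported in the interior of $Q$, and a partition of $Q$ into finitely many $\delta$-cells $Q'$ for $u'$, called the children of $Q$, such that
\begin{gather}
|v_Q|\leq C\frac{m(Q)}{d_Q},\qquad|\nabla v_Q|\leq C\frac{m(Q)}{d_Q^2},\label{ineq:vQ}\\
\ell(Q')\leq\frac18\min_{Q'}d_Q\leq\frac18\ell(Q),\label{ineq:children}\\
\sum_{Q'}m(Q')\leq m(Q),\qquad\sum_{Q'}m(Q')^{1-\sigma}\leq(1-\kappa)\,m(Q)^{1-\sigma}.\label{ineq:mass}
\end{gather}
\end{lemma}
\begin{proof}
By scaling we may assume $z_Q=0$ and $\ell(Q)=1$. Put
\[
\rho=\frac t\eta\leq\eta^2,\qquad d=d_Q=|z|+\rho,\qquad a=t\,(1+\rho\,d^{-3}).
\]
Then $d\leq1$ on $Q$ and $\int_Qa\leq Ct$.

\medskip
\noindent\textbf{Step One: the new map.}
Choose $O\in SO(3)$ with $u(0)=O\,\Theta(0)$. On $Q$ we can write $u=O\,\Theta(f)$ with $f(0)=0$. Let $g=\dbar f$ and $c=g(0)$. By \eqref{eqn:chart} and \eqref{cond:cell},
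\begin{equation}\label{ineq:f}
|f|+|\nabla f|\leq C\delta,\qquad|c|\leq t,\qquad|g-c|+|\nabla g|\leq C\delta t.
\end{equation}
Fix a radial function $\phi\in C_c^\infty(B_{1/2},[0,1])$ with $\phi=1$ on $B_{1/4}$, and set
\[
\Phi(z)=\frac1{\pi z}\int_{B_{|z|}}\phi.
\]
Then $\dbar\Phi=\phi$. Moreover $\Phi=\bar z$ on $B_{1/4}$, and $\Phi$ is a constant multiple of $1/z$ outside a compact subset of $B_{1/2}$. Consequently
\[
w(z)=c\,\big(\rho^{-1}\Phi(z/\rho)-\Phi(z)\big)
\]
belongs to $C_c^\infty(B_{1/2})$, and
\[
\dbar w=c\,\big(\rho^{-2}\phi(z/\rho)-\phi(z)\big),\qquad|w|\leq\frac{Ct}d,\qquad|\nabla w|\leq\frac{Ct}{d^2}.
\]
We define $u'=O\,\Theta(f+w)$ on $Q$. Then \eqref{ineq:vQ} holds. We also have $|g+\dbar w|\leq Ca$, $|\nabla(g+\dbar w)|\leq Ca/d$ and $|\nabla(f+w)|\leq C/d$. Writing $e'=e(u')$, we conclude from \eqref{eqn:chart} that
\begin{equation}\label{ineq:new}
|\nabla u'|\leq\frac Cd,\qquad|e'|\leq Ca,\qquad|\nabla e'|\leq\frac{Ca}d\qquad\text{on }Q.
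\end{equation}

\medskip
\noindent\textbf{Step Two: the gain.}
By \eqref{eqn:chart} and \eqref{ineq:f},
\[
|e'|\leq C\delta t+|c|\Big(1-\phi(z)+\frac{\rho^{-2}\phi(z/\rho)}{1+|f+w|^2}\Big).
\]
Without the denominator, the bracket has integral one over $Q$. Hence $\int_Q|e'|\leq\frac t2+C\delta t$ if $|c|\leq\frac t2$. Suppose $|c|\geq\frac t2$. On the annulus $\frac\rho8\leq|z|\leq\frac\rho4$ we have $w=c(\rho^{-2}-1)\bar z$, so that $|w|\geq\frac\eta{32}$ and $|f+w|\geq\frac\eta{40}$. The integral of $\rho^{-2}\phi(z/\rho)$ over this annulus is $\frac{3\pi}{64}$. Therefore $\int_Q|e'|\leq(1-c_1\eta^2)t+C\delta t$. Since $\delta=\eta^3$, in both cases
\begin{equation}\label{ineq:gain}
\int_Q\big(|e'|+\delta a\big)\leq(1-2\kappa)\,t,
\end{equation}
where $c_0=c_1/4$ and $\eta_0$ is small.

\medskip
\noindent\textbf{Step Three: the children.}
Let the $Q'$ be the maximal dyadic subsquares of $Q$ whose side $\ell'$ satisfies $\ell'\leq\mu\min_{Q'}d$. Since $d\geq\rho$, they form a finite partition of $Q$, and \eqref{ineq:children} holds. The square $Q$ itself does not satisfy the condition. Applying its failure to the dyadic parent of $Q'$, and using that $d$ is $1$-Lipschitz, we find
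\begin{equation}\label{ineq:whitney}
\frac{\mu d}3\leq\ell'\leq\mu d\qquad\text{on }Q'.
\end{equation}
In particular $\max_{Q'}a\leq27\,a_{Q'}^-$, where $a_{Q'}^-=\min_{Q'}a$. We define the number $t'$ attached to $Q'$ by
\[
m(Q')=\ell't'=\int_{Q'}\big(|e'|+\delta a\big).
\]
Then $t'\geq\ell'\big(\min_{Q'}|e'|+\delta a_{Q'}^-\big)$. Recall that $C\mu\leq\delta^2$ for small $\eta_0$. By \eqref{ineq:new} and \eqref{ineq:whitney}, we have on $Q'$
\begin{align*}
\ell'|\nabla u'|&\leq C\mu\leq\delta,\\
\ell'|e'|&\leq\ell'\big(\min_{Q'}|e'|+C\mu\,a_{Q'}^-\big)\leq t',\\
\ell'^2|\nabla e'|&\leq C\mu\,\ell'a_{Q'}^-\leq\delta t'.
\end{align*}
Also $t'\leq C\mu\max_Q(da)\leq C\mu(t+\eta)\leq\delta$. Thus each $Q'$ is a $\delta$-cell for $u'$.

\medskip
\noindent\textbf{Step Four: the masses.}
By \eqref{ineq:gain} we have $\sum m(Q')\leq(1-2\kappa)t$. Next, $m(Q')\leq C\ell'^2a_{Q'}^-$ and \eqref{ineq:whitney} give
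\[
\sum_{Q'}m(Q')^{1/2}\leq\frac C\mu\int_Q\frac{a^{1/2}}d\leq\frac{Ct^{1/2}}\mu\int_Q\big(d^{-1}+\rho^{1/2}d^{-5/2}\big)\leq\frac{Ct^{1/2}}\mu.
\]
We apply the inequality $x^\sigma\leq1+2\sigma x^{1/2}$ with $x=t/m(Q')$, and obtain
\[
t^\sigma\sum_{Q'}m(Q')^{1-\sigma}\leq\sum_{Q'}m(Q')+2\sigma t^{1/2}\sum_{Q'}m(Q')^{1/2}\leq\Big(1-2\kappa+\frac{C\sigma}\mu\Big)t.
\]
Since $\sigma/\mu=\eta^3$, this proves \eqref{ineq:mass} for small $\eta_0$.
\end{proof}

\subsection{The iteration}

Suppose $v$ is a smooth map into $S^2$ which is constant outside $Q_0$, and $\F$ is a finite partition of $Q_0$ into $\delta$-cells for $v$. Its \emph{weight} is
\[
W(\F)=\sum_{Q\in\F}m(Q)^{1-\sigma}.
\]
All masses are at most one, so $\|e(v)\|_{L^1}\leq W(\F)$. Put $v^0=v$ and $\F_0=\F$. Inductively, let $v^{k+1}=v^k+\sum_{Q\in\F_k}v_Q$, where $v_Q$ is obtained by applying Lemma \ref{lem:cell} to $v^k$, and let $\F_{k+1}$ consist of the children of the cells of $\F_k$. Each $v_Q$ is supported in the interior of $Q$, so $\F_{k+1}$ is a partition into $\delta$-cells for $v^{k+1}$.

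\begin{proposition}\label{prop:iteration}
Let $p=1+\sigma$ and $W=W(\F)$. The sequence $v^k-v$ converges in $W^{1,p}(\R^2)$, and for every $k$
\begin{gather}
W(\F_k)\leq(1-\kappa)^kW,\label{ineq:weight}\\
\|v^k-v\|_*\leq A(\eta)\big(W^{1/p}+W^{1/2}\big),\label{ineq:star}\\
[v^k-v]_{\BMO}\leq C\eta,\label{ineq:bmo}
\end{gather}
where $A(\eta)$ depends only on $\eta$.
\end{proposition}
\begin{proof}
The bound \eqref{ineq:weight} follows from \eqref{ineq:mass}. By \eqref{ineq:vQ},
\[
\int|\nabla v_Q|^p\leq C\,m(Q)^p\int_{\R^2}d_Q^{-2p}\leq\frac C\sigma\,m(Q)^p\Big(\frac{m(Q)}\eta\Big)^{2-2p}\leq\frac C\sigma\,m(Q)^{1-\sigma}.
\]
Hence $\|\nabla(v^{k+1}-v^k)\|_{L^p}^p\leq C\sigma^{-1}(1-\kappa)^kW$. The functions $v^k-v$ are supported in $Q_0$ and bounded by two. So they converge in $W^{1,p}$, and \eqref{ineq:star} follows from Poincar\'e's inequality and item 3 of Lemma \ref{lem:sobolev}.

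We turn to \eqref{ineq:bmo}. Let $B$ be a disc of radius $r$. On $B$, the function $v^k-v$ is the sum of the $v_Q$ over those cells of $\F_0\cup\dots\cup\F_{k-1}$ which meet $B$. We call such a cell small if $\ell(Q)<r$, and large otherwise.

The maximal small cells do not overlap, and they lie in the concentric disc $3B$. Let $P$ be one of them. By \eqref{ineq:vQ} we have $\|v_Q\|_{L^1}\leq C\ell(Q)m(Q)$. The descendants of $P$ of the $i$-th generation have side at most $8^{-i}\ell(P)$ and total mass at most $m(P)$. Therefore
\[
\sum_{Q\subset P}\|v_Q\|_{L^1}\leq C\ell(P)m(P)\leq C\delta|P|.
\]
Thus the small cells contribute at most $C\delta$ to the mean oscillation on $B$.

The minimal large cells do not overlap, and each contains a square of side $r$ inside $3B$. Their number is therefore at most $9\pi$. Every large cell belongs to the chain $Q^0\subset Q^1\subset\cdots$ formed by a minimal one and its successive ancestors. For such a chain we have $|v_{Q^0}|\leq C\eta$. If $i\geq1$, then by \eqref{ineq:children}
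\[
d_{Q^i}\geq8\,\ell(Q^{i-1})\geq8^ir\qquad\text{on }Q^{i-1}.
\]
Since $Q^{i-1}$ meets $B$, it follows that $d_{Q^i}\geq\frac128^ir$ on $B$. By \eqref{ineq:vQ} we have $|\nabla v_{Q^i}|\leq C\eta/d_{Q^i}$, so the oscillation of $v_{Q^i}$ on $B$ is at most $C\eta\,8^{-i}$. Summing over $i$ and over the chains, we see that the large cells contribute at most $C\eta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:plane}:}
\medskip

Choose $\eta\in(0,\eta_0)$ with $2C\eta\leq\eps$, where $C$ is the constant in \eqref{ineq:bmo}. Divide $Q_0$ into equal squares of side $\ell$, and attach to each the number $t=(1+\sup|e(u_0)|)\,\ell$. For small $\ell$ these are $\delta$-cells for $u_0$.

For (i), we apply Proposition \ref{prop:iteration} to $v=u_0$ and let $u$ be the limit of $v^k$. Then $e(v^k)\to e(u)$ in $L^1$, so $e(u)=0$ by \eqref{ineq:weight}. The bound \eqref{ineq:bmo} passes to the limit.

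For (ii), we run the iteration in stages $i=0,1,2,\dots$, with finitely many steps in each stage. Stage $i$ uses the parameter $\eta^{(i)}=2^{-i}\eta$ and the corresponding numbers $\delta^{(i)}$ and $\sigma^{(i)}$. Let $u_i$ be its initial map and $W_i$ its initial weight, and let $u_{i+1}$ be its final map. To pass to the next stage, we cut each final cell into $64$ equal squares and replace its number $t$ by $t/8$. Since $\delta^{(i+1)}=\delta^{(i)}/8$, it is immediate from \eqref{cond:cell} that the new squares are $\delta^{(i+1)}$-cells for $u_{i+1}$. As $\sigma^{(i+1)}<\sigma^{(i)}$ and all masses are at most one, $W_{i+1}$ is at most $64$ times the final weight of stage $i$.

By \eqref{ineq:weight}, we can make $W_{i+1}$ as small as we wish by taking enough steps in stage $i$. The bound \eqref{ineq:star} does not depend on the number of steps. Hence we can arrange that
\[
\|e(u_i)\|_{L^1}\leq W_i\leq2^{-i},\qquad\|u_{i+1}-u_i\|_*\leq2^{-i}\qquad(i\geq1).
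\]
Moreover $[u_{i+1}-u_i]_{\BMO}\leq C\,2^{-i}\eta$ for $i\geq0$. The smooth maps $u_i-u_0$ are supported in $Q_0$, so they converge in $W^{1,1}$, in $H^{1/2}$ and in $\BMO$. The limit $u$ of $u_i$ has all the properties in (ii).

For the last assertion, take $u_0$ with $0<[u_0]_{\BMO}\leq\eps$, and apply what we have proved with $\frac12[u_0]_{\BMO}$ in place of $\eps$. Then $u$ is nonconstant and $[u]_{\BMO}\leq2\eps$. If $u$ were continuous, it would be holomorphic in charts, by \eqref{eqn:chart} and Weyl's lemma. Being constant outside $Q_0$, it would then be constant on $\R^2$. Hence $u$ is discontinuous.
\qed

\end{document}
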